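# A short proof that WMSO+U with tuples is decidable on recursion schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badyl and Parys proved that model checking higher-order recursion schemes against WMSO+U with quantification over tuples is decidable. Their proof rests on two reflection theorems and on closure of schemes under tree transducers. We give a direct proof whose only imported result is Parikh's theorem on context-free languages. We also give a short proof of their separation theorem, extended to all tuple lengths.

## 1. Introduction

The logic WMSO+U$_{\rm tup}$ extends weak monadic second-order logic with a quantifier $\mathsf U(X_1,\dots,X_k).\varphi$. It says that, for every $n$, the formula $\varphi$ holds for some finite sets $X_1,\dots,X_k$, each of size at least $n$.

**Theorem 1** (Badyl and Parys [1]). *It is decidable whether a given WMSO+U$_{\rm tup}$ sentence holds in the tree generated by a given higher-order recursion scheme.*

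**Previous work.** To our knowledge, the proof in [1] is the only one. It extends Parys's proof for $k=1$ [4], and it imports three closure properties of schemes:

- reflection for MSO [2];
- reflection for the simultaneous unboundedness problem (SUP) [3];
- closure under finite tree transducers.

The main difficulty lies in SUP reflection, which is proved with an intricate intersection type system. A simpler type system for SUP is known to be complete only for safe schemes [7]. Decidability of SUP itself was shown in [5] for safe schemes and in [6] in general.

**What is new.** We prove Theorem 1 for all schemes, safe or not, using none of these results. We do not use decidability of MSO on schemes, parity games, collapsible pushdown automata or intersection types either.

The proof works with weighted Horn clauses that satisfy an ordering condition. Theorem 2 says that simultaneous unboundedness of their weights is a regular property of the input term. Section 3 deduces Theorem 1 using five clause patterns, without ever modifying the scheme; this replaces the argument of [1]. Section 4 proves Theorem 2 by cutting and regrafting finite derivations; this replaces the three imported theorems. We claim no improvement in complexity.

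Section 5, which is not needed for Theorem 1, shows that longer tuples are strictly more expressive. This was proved in [1] for pairs and conjectured there in general.

**Borrowed ideas.** The classifiers of Section 3 are essentially the logical types of [1], an instance of the composition method. The ordering condition comes from ordered tree-pushdown systems [8], where the unweighted analogue of Theorem 2 is proved. The strategy of keeping $k$ heavy paths and then lowering the order comes from [5, 6]. Our stubs and masks are related to the treatment of arguments in the order reductions of [9, 10].

## 2. Ordered programs

Let $[k]=\{1,\dots,k\}$. For $L,M\subseteq\mathbb N^k$, put $L+M=\{u+v: u\in L,\ v\in M\}$ and

$$\operatorname{unb}L=\{I\subseteq[k] : \text{for every } n \text{, some } v\in L \text{ has } v_i\ge n \text{ for all } i\in I\}.$$

In particular, $\emptyset\in\operatorname{unb}L$ exactly when $L$ is nonempty. We have

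$$\begin{aligned}
\operatorname{unb}(L\cup M)&=\operatorname{unb}L\cup\operatorname{unb}M,\\
\operatorname{unb}(L+M)&=\{I\cup J: I\in\operatorname{unb}L,\ J\in\operatorname{unb}M\}.
\end{aligned}\tag{1}$$

Only the second inclusion from left to right needs comment. Let $I\in\operatorname{unb}(L+M)$. For each $n$, choose $u\in L$ and $v\in M$ with $u_i+v_i\ge 2n$ for all $i\in I$. The set $\{i\in I:u_i\ge n\}$ takes some value $I'$ for infinitely many $n$. Then $I'\in\operatorname{unb}L$ and $I\setminus I'\in\operatorname{unb}M$.

A *program* has a finite, linearly ordered set of sorts, finitely many sorted constructors and predicates, and finitely many clauses

$$H\xleftarrow{w}B_1,\dots,B_n\qquad(n\ge0,\ w\in\mathbb N^k).$$

The head $H$ and the body atoms $B_j$ are predicates applied to terms. An omitted weight is $0$. Every variable of a clause occurs exactly once in its head. The head has one of two forms, where $\vec x,\vec y$ are lists of variables:

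- $p(\vec x)$;
- $p(c(\vec y),\vec x)$, where $c$ is a constructor and **all sorts of $\vec x$ are strictly smaller than the sort of $c(\vec y)$**.

In the second case, the clause *opens* its first argument. The sorts of $\vec y$ and the terms in the body are unrestricted.

A *derivation* of a closed (variable-free) atom $B$ is a finite tree with root $B$ in which each node, together with its children, is a closed instance of a specified clause. Its weight is the sum of the clause weights over all nodes. Let $W(B)$ be the set of weights of derivations of $B$.

A map from closed terms to a finite set is *regular* if it is computed by a deterministic bottom-up finite tree automaton with outputs on its states. It is *effectively regular* if we can construct that automaton.

**Theorem 2.** *For every program and unary predicate $p$, the map $t\mapsto\operatorname{unb}W(p(t))$ is effectively regular.*

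## 3. Theorem 2 implies Theorem 1

As in [1], a tree is a map from a prefix-closed subset of $\{0,1\}^*$ to a finite alphabet. We write $\bot$ for the empty tree, and $a\langle T_0,T_1\rangle$ for the tree with root label $a$ and subtrees $T_0,T_1$.

Logical variables denote finite sets of nodes. The atomic formulas are $X\subseteq Y$, "all nodes of $X$ have label $a$", and, for $d\in\{0,1\}$, "$X=\{u\}$ and $Y=\{ud\}$ for some $u$". Formulas are built from these with $\wedge$, $\neg$, $\exists$ and $\mathsf U$.

The terms of a *scheme* are simply typed over a base type $o$. They are built by application from variables, finitely many nonterminals, letters $a:o\to o\to o$, and $\bot:o$. Each nonterminal $N$ has one rule $N\,\vec x\to u$, with both sides of type $o$ and the variables of $u$ among $\vec x$.

A closed term $t:o$ generates a tree $T(t)$. If rewriting at the head takes $t$ to $a\,t_0\,t_1$, then $T(t)=a\langle T(t_0),T(t_1)\rangle$. Otherwise $T(t)=\bot$. The scheme generates $T(S)$, where $S$ is its start symbol.

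Let $V$ be a finite set of variables containing the free variables of $\varphi$. A *marked tree* is a tree with a valuation of $V$, so each node has marks $b\in\{0,1\}^V$. An unmarked tree carries the empty valuation. A *classifier* for $\varphi$ consists of a map $\tau$ from marked trees to a finite set $Q$, a set $F\subseteq Q$, and a table $\delta$, such that:

- $\varphi$ holds in $T$ if and only if $\tau(T)\in F$;
- if $T$ has root label $a$, root marks $b$ and marked subtrees $T_0,T_1$, then $\tau(T)=\delta(a,b,\tau(T_0),\tau(T_1))$.

**Proposition 3.** *Every formula has a classifier, with computable $Q,F,\delta$, such that for every scheme the map $t\mapsto\tau(T(t))$ is effectively regular.*

Theorem 1 follows by running the resulting automaton on the term $S$.

*Proof.* We use induction on the formula. For the first two atomic formulas, let $\tau$ be the truth value. For the third, use four classes: the formula holds; $X=Y=\emptyset$; $X=\emptyset$ and $Y=\{\text{root}\}$; and none of these. In each case the class is determined by the root and the classes of the subtrees, and it is constant on unmarked trees. For negation, complement $F$. For conjunction, take products.

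Now consider $\mathsf U(X_1,\dots,X_k).\psi$, or $\exists X_1.\psi$ with $k=1$. We may assume that the $X_i$ are distinct and outside $V$. Let $(\tau,Q,F,\delta)$ be the classifier for $\psi$ over $V\cup\{X_1,\dots,X_k\}$. For a $V$-marked tree $T$, define

$$L_q(T)=\{(|X_1|,\dots,|X_k|):\tau(T,\vec X)=q\},\qquad
\tau'(T)=(\operatorname{unb}L_q(T))_{q\in Q}.$$

The $\mathsf U$-formula holds if and only if $[k]\in\operatorname{unb}L_q(T)$ for some $q\in F$. For the $\exists$-formula, replace $[k]$ by $\emptyset$. Splitting $\vec X$ at the root gives

$$L_q(T)=\bigcup_{\delta(a,(b,e),q_0,q_1)=q}\big(\{e\}+L_{q_0}(T_0)+L_{q_1}(T_1)\big),\tag{2}$$

where the union ranges over $e\in\{0,1\}^k$ and $q_0,q_1\in Q$. By (1) and (2), $\tau'$ is a classifier with a computable table.

For regularity, let $\mathcal A$ be the automaton for $t\mapsto\tau(T(t))$ given by induction. We write a program whose terms are those of the scheme. Its sorts are the types of the scheme's symbols and all their subexpressions, ordered by size with ties broken arbitrarily. Its constructors are the symbols, as constants, and binary application.

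Predicates and application have one copy for each appropriate type, which we suppress. An atom $E_q(t,s_1,\dots,s_m)$ refers to the term $t\,s_1\cdots s_m$ of type $o$. The clauses are:

$$\begin{array}{lll}
\text{(a)}&E_q(y\,z,\vec x)\leftarrow E_q(y,z,\vec x);&\\
\text{(b)}&E_q(N,\vec x)\leftarrow E_q(u)&\text{for each rule }N\,\vec x\to u;\\
\text{(c)}&E_q(a,x_0,x_1)\xleftarrow{e}E_{q_0}(x_0),E_{q_1}(x_1)&\text{if }\delta(a,(0,e),q_0,q_1)=q;\\
\text{(d)}&E_q(x)\leftarrow R_d(x)&\text{if state }d\text{ of }\mathcal A\text{ outputs }q;\\
\text{(e)}&R_d(c(y_1,\dots,y_m))\leftarrow R_{d_1}(y_1),\dots,R_{d_m}(y_m)&\text{if }c(d_1,\dots,d_m)\to d\text{ in }\mathcal A.
\end{array}$$

The ordering condition holds because a function type is larger than each of its argument types. The atom $R_d(t)$ is derivable exactly when $\mathcal A$ reaches $d$ on $t$, and then only with weight $0$.

We claim that $W(E_q(t))=L_q(T(t))$. Induction on derivations gives $W(E_q(t,\vec s))\subseteq L_q(T(t\,\vec s))$: clauses (a) and (b) do not change the generated tree, (c) follows (2), and (d) accounts for the empty marking.

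Conversely, take a marking $\vec X$ of $T(t)$ of class $q$. Use induction on the least $n$ such that all marked nodes have depth less than $n$. If nothing is marked, apply (d). Otherwise the tree is nonempty, so (a) and (b) lead from $E_q(t)$ to some $E_q(a,t_0,t_1)$. Apply (c) with the root marks and the classes of the two marked subtrees, and then use the induction hypothesis.

By Theorem 2, each map $t\mapsto\operatorname{unb}L_q(T(t))$ is effectively regular. Hence so is their product $t\mapsto\tau'(T(t))$. ∎

*Other conventions.* Letters of larger arity need only more subtrees in (2) and (c). Some authors let a divergent term generate a leaf labelled $\omega$. Convergence is defined by clauses like (a) and (b), together with bodyless clauses for the letters and $\bot$. Divergence is therefore effectively regular, by Theorem 2 with $k=0$. Test it with a predicate $D$ as in (d) and (e), and add the clauses $E_q(x)\leftarrow D(x),E_q(\omega\,\bot\,\bot)$.

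## 4. Proof of Theorem 2

We give the input a sort of its own, and then remove the other sorts one at a time.

### 4.1 The input sort

Call the greatest sort $\iota$ an *input sort* if its constructors take only arguments of sort $\iota$ and never occur in clause bodies. We may assume that there is an input sort and that $p$ takes its argument from it.

To arrange this, add a new greatest sort $\iota$ with a copy $\hat c$ of each constructor $c$. Write $\hat t$ for the copy of a closed term $t$. For each old sort $\rho$, add a constructor $\mathrm{in}:\iota\to\rho$. For each opening clause $q(c(\vec y),\vec x)\xleftarrow{w}\vec B$, add

$$q(\mathrm{in}(z),\vec x)\leftarrow\hat q(z,\vec x),\qquad
\hat q(\hat c(\vec z),\vec x)\xleftarrow{w}\vec B[\mathrm{in}(\vec z)/\vec y].$$

Here and below, unary operations act on lists componentwise. If we read $\mathrm{in}(\hat t)$ as $t$, these two steps perform exactly the old step. So a new predicate with the clause $p'(z)\leftarrow p(\mathrm{in}(z))$ satisfies $W(p'(\hat t))=W(p(t))$.

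We now use induction on the number of sorts.

### 4.2 One sort

We use Parikh's theorem [11] in the following form. *From a context-free grammar one can compute an expression for the set of letter-count vectors of its language, built from finite sets by $\cup$, $+$ and ${}^*$.* Here $L^*$ is the set of finite sums of elements of $L$.

Suppose that $\iota$ is the only sort. Then bodies contain no constructors, and opening clauses have unary heads.

Fix a constructor $c$ of arity $m$ and fresh constants $y_1,\dots,y_m$. Form a context-free grammar whose nonterminals are the finitely many atoms with arguments among $c(\vec y),y_1,\dots,y_m$. Its productions are the clause instances with these heads, with weights written as words over $k$ terminal letters. For each unary predicate $r$ and each $j$, also add $r(y_j)\to\ell_{r,j}$, where $\ell_{r,j}$ is a new terminal.

For a unary predicate $q$, cut a derivation of $q(c(t_1,\dots,t_m))$ wherever a branch first opens some $t_j$. This leaves a derivation in the grammar, together with derivations of atoms $r(t_j)$. Conversely, any such pieces fit together. By Parikh's theorem, $W(q(c(\vec t)))$ is therefore obtained from finite sets and the sets $W(r(t_j))$ by an expression in $\cup,+,{}^*$. The expression is computable and depends only on $q$ and $c$.

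Let $\operatorname{supp}L$ be the set of coordinates that are positive in some vector of $L$. The pair $(\operatorname{unb},\operatorname{supp})$ can be computed through such expressions:

- For $\cup$ and $+$, use (1) and take the union of the supports. The exception is a sum with an empty operand, which is empty; $\operatorname{unb}$ detects this.
- We have $\operatorname{supp}L^*=\operatorname{supp}L$, and $\operatorname{unb}L^*$ consists of all subsets of $\operatorname{supp}L$.

The required automaton takes as its state on $t$ the list of these pairs for $W(q(t))$, over all unary $q$.

### 4.3 Removing the least sort

Let $\sigma\ne\iota$ be the least sort. We remove it while preserving the input sort and $\operatorname{unb}W(p(t))$ for all inputs $t$.

When a term $s$ of sort $\sigma$ is opened, the ordering condition allows no other argument. The derivation below that point depends only on $s$, so we can move it to the point where $s$ was built. For this we must bound the number of openings that carry weight (Step 1), and check that they really happen (Step 2).

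First arrange two normalisations, using auxiliary clauses of weight $0$.

- **(N1)** A predicate that heads an opening clause heads only opening clauses. To achieve this, move the opening clauses of $q$ to a fresh predicate $q'$ and add $q(\vec x)\leftarrow q'(\vec x)$.
- **(N2)** Constructors of sort $\sigma$ occur in bodies only in *building clauses* $g(\vec x)\leftarrow q(c(\vec y),\vec x)$, where $c$ has sort $\sigma$ and $\vec y$ is among $\vec x$. To achieve this, replace each body atom by a fresh predicate on its variables, and build its subterms one at a time in a chain of clauses.

#### Step 1: put all weight on $k$ paths

Annotate predicates with pairs $[A,I]$ of subsets of $[k]$. Replace each clause $H\xleftarrow{w}B_1,\dots,B_n$ by all clauses

$$H[A,I]\xleftarrow{w'}B_1[A_1,I_1],\dots,B_n[A_n,I_n]$$

such that $A=\operatorname{supp}\{w\}\cup A_1\cup\dots\cup A_n$ and, if $n\ge1$, the set $I$ is the disjoint union of $I_1,\dots,I_n$. The new weight is

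$$w'_i=\begin{cases}w_i+|\{j:i\in A_j\setminus I_j\}|&\text{if }i\in I,\\0&\text{otherwise.}\end{cases}$$

A derivation of $p(t)[A,[k]]$ is an old derivation together with one root-to-leaf path for each $i\in[k]$, which we call *thread $i$*. At each node, $I$ lists the threads passing through it, and $A$ is the support of the old weight of its subderivation.

Let $v$ and $v'$ be the old and new total weights. The number $v'_i$ counts the $i$-weight on thread $i$ exactly, and counts $1$ for each subderivation of positive $i$-weight hanging off that thread. Thus $v'_i\le v_i$.

If thread $i$ always follows a child of greatest old $i$-weight, then also $v_i<2^{v'_i}$. We prove this by induction up the thread. Let the child followed have old and new $i$-weights $h$ and $h'$, and let $d$ other children have positive old $i$-weight. At a leaf, take $h=h'=d=0$. Since $h<2^{h'}$,

$$v_i\le w_i+(d+1)h<(w_i+d+1)2^{h'}\le2^{w_i+d+h'}=2^{v'_i}.$$

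The threads can be chosen independently. So the start clauses $p(z)\leftarrow p(z)[A,[k]]$, one for each $A$, preserve $\operatorname{unb}W(p(t))$.

From now on, annotations are part of predicate names. Write $\operatorname{th}(q)$ for the thread set $I$ of $q$, and put $\operatorname{th}(p)=[k]$. Properties (N1) and (N2) still hold. In addition:

> **(T)** In any derivation, each thread of the root ends in exactly one leaf, and incomparable nodes have disjoint thread sets. A subderivation with no thread has weight $0$.

#### Step 2: the cut identity

A *query* is a predicate that heads a clause opening sort $\sigma$. Queries are unary, since $\sigma$ is least. For each set $C$ of queries, add a constant $C$ of sort $\sigma$, called a *stub*.

Give every predicate a superscript $K\subseteq[k]$, passed unchanged from head to body. It means that the threads in $K$ may end only at stubs. Formally:

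- keep an old bodyless clause for $q^K$ only if $\operatorname{th}(q)\cap K=\emptyset$;
- add a bodyless clause $r^K(C)\leftarrow$ for all $K$, all $C$ and all $r\in C$.

Property (T) is preserved. The start predicate is now $p^\emptyset$, and its weights on inputs are unchanged.

For a closed term $t$ and $J\subseteq[k]$, the *masked* term $t-J$ is obtained by deleting, from every stub in $t$, the queries whose thread sets meet $J$. Masking prevents these threads from ending at an old stub when we want them to reach a new one.

**Lemma 4.** *For every closed atom $q^K(s,\vec t)$ with $s$ of sort $\sigma$,*

$$W(q^K(s,\vec t))=\bigcup_C\Big(W\big(q^{K\cup J}(C,\vec t-J)\big)+\sum_{r\in C}W(r^K(s))\Big).$$

*Here $C$ ranges over the sets of queries whose thread sets are pairwise disjoint subsets of $\operatorname{th}(q)$, and $J=\bigcup_{r\in C}\operatorname{th}(r)$. Moreover, a derivation on the left yields derivations on the right that each have at most as many nodes.*

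*Proof.* Every variable of a clause occurs exactly once in its head. We can therefore follow the copies of a root argument through a derivation. We can also replay the same clauses from a modified root. A term that is never opened can be changed freely, and changing stubs or superscripts can invalidate only leaves.

($\subseteq$) Take a derivation of $q^K(s,\vec t)$. Call a node an *exit* if its clause opens a copy of the first argument $s$. Its atom is $r^K(s)$ for some query $r$, so no copy of that argument survives below it. Hence the exits are pairwise incomparable. By (T), their queries form an admissible set $C$.

Remove the subderivations at the exits, and replay the rest from $q^{K\cup J}(C,\vec t-J)$. The exits become valid leaves $r^{K\cup J}(C)$. Every other leaf is incomparable with all exits, so its thread set avoids $J$ and it stays valid.

By (T), a query in $C$ with a nonempty thread set labels exactly one exit, and the subderivations at all other exits have weight $0$. Keeping one removed subderivation for each $r\in C$ therefore preserves the total weight. No piece is larger than the original derivation.

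($\supseteq$) Take a derivation of $q^{K\cup J}(C,\vec t-J)$, and a derivation of $r^K(s)$ for each $r\in C$. Call a leaf of the first derivation *special* if it opens a copy of the first argument $C$.

A thread in $J$ cannot end in an old bodyless clause, because of the superscript. It cannot end at a stub from $\vec t-J$, because of the mask. No clause creates stubs, so it ends in a special leaf. The thread sets of the queries in $C$ are disjoint subsets of $\operatorname{th}(q)$. Hence every $r\in C$ with a nonempty thread set labels exactly one special leaf.

Replay the derivation from $q^K(s,\vec t)$. The non-special leaves stay valid, since the superscript shrinks and the stubs grow. At each special leaf, graft the given derivation of $r^K(s)$. Those with threads are used exactly once, and the others have weight $0$. The total weight is therefore the required sum. ∎

#### Step 3: delete the sort

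Temporarily allow masks in bodies, to be evaluated when a clause is instantiated. Replace each building clause $g^K(\vec x)\leftarrow q^K(c(\vec y),\vec x)$ by the clauses

$$g^K(\vec x)\leftarrow q^{K\cup J}(C,\vec x-J),\ \big(r^K(c(\vec y))\big)_{r\in C},$$

with $C$ and $J$ as in Lemma 4.

This preserves $W$ on all closed atoms. A new derivation is converted to an old one by induction, using $\supseteq$ in the lemma. An old derivation is converted to a new one by induction on its number of nodes, using $\subseteq$ and the size bound.

An original constructor $c$ of sort $\sigma$ now occurs only in atoms $r^K(c(\vec y))$, where $r$ is a query. By (N1), any clause applied to such an atom opens $c$ at once. So we may regard $r^K(c(\cdot))$ as a new predicate with arguments $\vec y$, in both heads and bodies, and delete $c$. Derivations from $p^\emptyset(t)$ are unaffected.

The only closed terms of sort $\sigma$ are now the finitely many stubs. Instantiate all variables of sort $\sigma$ in all possible ways, and evaluate the masks on them. Then move all arguments of sort $\sigma$ into the names of predicates and constructors: for example, $c(C,y)$ becomes $c_C(y)$. The sort $\sigma$ is gone.

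#### Step 4: evaluate masks lazily

Masking is now a symbol-by-symbol renaming $c\mapsto c-J$ of constructors. It satisfies $t-\emptyset=t$ and $(t-J')-J=t-(J\cup J')$. It fixes input terms, so we erase masks on variables of sort $\iota$.

On every other sort, add unary constructors $m_J$ and replace $x-J$ by $m_J(x)$. Replace the clauses of each predicate $q$ that opens such a sort by

$$\begin{aligned}
q(z,\vec x)&\leftarrow q_\emptyset(z,\vec x),\\
q_J(m_{J'}(z),\vec x)&\leftarrow q_{J\cup J'}(z,\vec x),\\
q_J(c(\vec y),\vec x)&\xleftarrow{w}\vec B[m_J(\vec y)/\vec y]
\qquad\text{for each old clause } q((c-J)(\vec y),\vec x)\xleftarrow{w}\vec B.
\end{aligned}$$

Read $m_J(t)$ as $t-J$, and $q_J(t,\vec s)$ as $q(t-J,\vec s)$. Under this reading, the first two clauses leave the atom unchanged while collecting its finitely many outer masks. The third then performs exactly an old step. So all weights are preserved.

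The result satisfies the ordering condition, has the same input sort, and has one sort fewer. Every step was effective. This completes the induction and proves Theorem 2, and hence Theorem 1. ∎

## 5. Longer tuples are more expressive

**Theorem 5.** *Let $k\ge1$. The property "for every $n$, some path contains at least $n$ occurrences of each of $a_0,\dots,a_k$" is expressible with tuples of length $k+1$, but not with tuples of length at most $k$.*

Paths run downwards from the root. On the trees used below, this property coincides with SUP as formulated in [1], so the case $k=1$ gives the separation proved there.

*Proof.* To express the property, apply $\mathsf U(X_0,\dots,X_k)$ to the WMSO formula saying that each $X_j$ consists of $a_j$-nodes and that all these sets lie on one finite path.

Now let $\varphi$ be a sentence with tuples of length at most $k$. For each quantifier in $\varphi$, take the classifier $(\tau,Q,F,\delta)$ of its body from Section 3. For each letter $a_j$, consider the relation on $Q$ consisting of all pairs $(q,\delta(a_j,(0,e),q,\tau(\bot)))$. Choose $M\ge1$, divisible by every $|Q|!$, such that the $M$-th power of each of these relations is idempotent.

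A *tooth* is a leftward path made of $k+1$ blocks, labelled $a_0,\dots,a_k$ in order, whose lengths are positive multiples of $M$. It is *thin* if some block has length $M$. For markings by the variables of any one quantifier, idempotence gives:

> $(*)$ A marked block can be replaced by a suitably marked block of any permitted length without changing $\tau$.

A *comb* is an infinite rightward path, labelled with a further letter $\mathsf{nd}$, with a tooth attached to the left of each node. It is *rich* if every finite sequence of thin teeth occurs in it consecutively. By padding such sequences, every tail of a rich comb is rich. Each sequence also occurs after exactly $\ell M$ teeth for some $\ell\ge1$: pad it to length $1$ modulo $M$ and repeat it $M+1$ times.

We show by induction that the classifier of every subformula is constant on unmarked rich combs. Only quantifiers need an argument. Let $T,T'$ be rich, and mark $T$ with the at most $k$ quantified sets $X_i$. Split $T$ into a top part with $M$ teeth, a finite middle part, and an unmarked tail. We transform it into $T'$ without changing the class $\tau$ of the body.

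1. In each middle tooth, each $X_i$ has more than half of its elements from that tooth in at most one block. So some block contains at most half for every $i$. Shrink that block to length $M$ by $(*)$. The middle part is now thin, so it occurs in $T'$ after $\ell M$ teeth for some $\ell\ge1$.
2. Among the first $|Q|+1$ nodes of the rightward path, two have marked subtrees of the same class. Their distance divides $M$. Repeat the segment between them until the top part has $\ell M$ teeth. By $(*)$, replace these with the first $\ell M$ teeth of $T'$.
3. Replace the unmarked tail by the corresponding tail of $T'$. The class is unchanged by the induction hypothesis.

The resulting marking of $T'$ satisfies $|X'_i|\ge(|X_i|-c)/2$, where $c$ is the number of nodes in the original top part of $T$. Hence $\operatorname{unb}L_q(T)\subseteq\operatorname{unb}L_q(T')$ for all $q$. By symmetry these sets are equal, which completes the induction.

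Thus $\varphi$ has the same truth value on all rich combs. But a rich comb with only thin teeth fails the property, while a rich comb containing every tooth satisfies it. ∎
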